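\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\bL}{\mathbb L}\newcommand{\bP}{\mathbb P}\newcommand{\bE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Mixed state topological order without anyons}
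\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that anyons do not classify the phases of two-dimensional mixed states. Applying finite range noise to a $\Z_N$ toric code, we construct a one-parameter family of translation invariant states which satisfy the approximate Haag duality and have the braided $C^*$-tensor category of a product state. None of them is in the trivial phase, and no two are in the same phase, even if channels of any sublinear range are allowed. The proof uses a real-valued quantity that is monotone under such channels. The same quantity shows that on-site noise on the qubit toric code produces a continuum of phases with short-range R\'enyi-1 and R\'enyi-2 correlations. This disproves the conjecture of Ellison and Cheng that such phases are classified by premodular categories.
\end{abstract}

\section{Introduction}

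Two mixed states are in the same phase if each can be obtained from the other by a local channel \cite{CP}. In two dimensions, these phases are expected to be described by anyons \cite{EC,SP}, and Ellison and Cheng conjectured that they are classified by premodular categories \cite{EC}. Building on the pure state theory \cite{Na,O22}, Ogata \cite{O25} gave a model independent definition of the anyons of a mixed state. They form a braided $C^*$-tensor category, and a finite depth channel induces a faithful braided functor from the category of its output to that of its input. The $S$-matrix and the twists are monotone as a consequence \cite{O26}. It is known that a state in the trivial phase can have a nontrivial category \cite{EC,O26}. For the classification, the essential question is the converse one: does the category determine the phase?

In this paper we show that it does not. Continuum many phases have the trivial category, and the order in which local channels convert them into each other is that of a real interval. These states carry approximate anyons, whose strings have a small error that does not disappear at large scales. We measure how well an approximate anyon can be detected from a distance, and obtain a real number that is monotone under local channels.

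The closest earlier works concern critical decohered states. Regimes in which noise destroys only part of the encoded information have been found, by field theory, statistical mechanical mappings and numerics, for quantum Hall states, charge conserving noise and toric codes \cite{WFW,TWF,VL,YBV}. In \cite{NSB}, surviving coherent information is used to deduce long-range entanglement at criticality. Our states are of this critical kind. The amount of information that a code retains is not an invariant of the phase, however: the fully dephased toric code retains classical bits and is trivial \cite{EC}. To our knowledge, neither a nontrivial phase with trivial category nor a continuum of phases of decohered toric codes has been established before.

\subsection{Local channels}

Notation is collected in Appendix \ref{notation}. A \emph{spin system} is a $C^*$-algebra $\cA=\bigotimes_{z\in\Z^2}\mathrm M_d$ with $d<\infty$. An \emph{ancilla system} $(\cB,\psi)$ is defined in the same way, except that each site may carry any separable Hilbert space, and it comes with a product vector state $\psi$.

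\begin{defn}\label{order}
Let $\omega,\omega'$ be states on spin systems $\cA,\cA'$. We write $\omega\succeq\omega'$ if for each $n$ there are an ancilla system $(\cB,\psi)$, a number $r_n$, and a unital $*$-homomorphism $\alpha_n:\cA'_{[-n,n]^2}\to\cA\otimes\cB$ with $\alpha_n(\cA'_\Gamma)\subset(\cA\otimes\cB)_{\Gamma^{+r_n}}$ for all $\Gamma\subset[-n,n]^2$, such that
\[
r_n/n\to0,\qquad \big\|(\omega\otimes\psi)\alpha_n-\omega'|_{\cA'_{[-n,n]^2}}\big\|\to0 .
\]
The states are \emph{in the same phase} if $\omega\succeq\omega'\succeq\omega$. We call $\omega$ \emph{trivial} if $\omega'\succeq\omega$ for a product state $\omega'$.
\end{defn}

This is a preorder. It contains the relations defined by finite depth channels and by circuits of polylogarithmic depth with ancillas. States that we separate are therefore separated for those definitions too.

\subsection{Haag duality and superselection sectors}

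A \emph{cone} $\Lambda$ is an open sector of $\R^2$ with opening angle in $(0,2\pi)$. We write $\Lambda(-R)$ for the larger cone obtained by moving it back a distance $R$ along its axis. Let $\pi$ be a GNS representation of $\omega$ and $\cM=\pi(\cA)''$. We will verify that
\begin{equation}\label{HD}
\pi(\cA_{\Lambda^c})'\cap\cM\subset\pi(\cA_{\Lambda(-R)})''
\end{equation}
for all cones, with $R$ depending only on the opening angle. This gives the approximate Haag duality of \cite{O25}, with all the unitaries in that definition equal to $1$.

For such a state, a cone $\Lambda_0$, and a pure product state $\psi$ on another spin system, \cite{O25} constructs a braided $C^*$-tensor category $C_{\omega\otimes\psi,\Lambda_0}$. We need only the following facts from Section 2 of that paper, in which $\cA,\pi,\cM$ refer to $\omega\otimes\psi$. The unit is $\pi$, and morphisms are intertwiners lying in $\cM$. If $\cM$ is a factor, every object is unitarily isomorphic to a unital $*$-homomorphism $\rho:\cA\to\cM$ such that
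\begin{equation}\label{SS}
\rho=\pi\ \text{ on }\cA_{\Lambda_0^c},\qquad \rho=\Ad V_\Lambda\circ\pi\ \text{ on }\cA_{\Lambda^c}
\end{equation}
for every cone $\Lambda$ and some unitary $V_\Lambda\in\cM$.

\begin{defn}
We say that $\omega$ \emph{has no anyons} if, for all $\psi$ and $\Lambda_0$, $\cM$ is a factor and every object of $C_{\omega\otimes\psi,\Lambda_0}$ is a finite or countable direct sum of copies of the unit.
\end{defn}

The category is then the same as that of a pure product state.

\subsection{Main Results}

\begin{thm}\label{main}
There are $N\in\mathbb N$, $s_0>0$, and translation invariant states $\omega_s$, $0<s\le s_0$, on one spin system with the following properties.
\begin{description}
\item[(i)] Each $\omega_s$ is obtained from the $\Z_N$ toric code state by a channel of finite range.
\item[(ii)] Each $\omega_s$ satisfies the Haag duality \eqref{HD} and has no anyons.
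\item[(iii)] $\omega_s\succeq\omega_{s'}$ holds if and only if $s\ge s'$. In that case an on-site channel maps $\omega_s$ to $\omega_{s'}$.
\end{description}
In particular, the $\omega_s$ lie in pairwise different phases, and none of them is trivial.
\end{thm}

The conjecture of \cite{EC} concerns \emph{locally correlated} states. These are density matrices $\varrho$ on large finite systems which can be purified to a gapped ground state, and for which both
\[
E^{(1)}(x)=\Tr(x\varrho),\qquad E^{(2)}(x)=\Tr(x\varrho x^*\varrho)/\Tr\varrho^2
\]
cluster: $E^{(k)}(x_1x_2)-E^{(k)}(x_1)E^{(k)}(x_2)$ decays faster than any power of the distance between the local operators $x_1,x_2$. Their phases are defined by circuits of polylogarithmic depth with ancillas. We do not expect $E^{(2)}$ to cluster for $\omega_s$, so we treat the conjecture with a second family.

Take the $\Z_2$ toric code, with a register $\mathbb C^{M+1}$ in the state $|0\rangle$ on each edge. Declare edges \emph{open} independently, with probability $p$ if horizontal and $1-p$ if vertical. On each open edge, dephase the qubit in the $Z$ basis and set the register to a uniformly random value in $\{1,\dots,M\}$. We call the result $\varphi_p$. On a torus we start from the ground state in which all $Z$-loops equal $1$.

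\begin{thm}\label{perc}
Let $M$ be large enough, and let $p,p'\in[1/4,3/4]$.
\begin{description}
\item[(i)] On the $n\times n$ tori, $\varphi_p$ is locally correlated, uniformly in $n$.
\item[(ii)] $\varphi_p\succeq\varphi_{p'}$ holds only if $p=p'$.
\end{description}
\end{thm}

A circuit between the states on tori gives the relation $\succeq$ on the plane, by restriction to a contractible square. By Ocneanu rigidity \cite{ENO}, there are only countably many premodular categories up to equivalence. So no assignment of premodular categories to locally correlated states can determine their phases, and the conjecture of \cite{EC} is false as stated.

\begin{rem}
The channel in Theorem \ref{main}(i) uses random real numbers, so its ancillas are infinite-dimensional, although $\omega_s$ lives on finite-dimensional spins. The channel in Theorem \ref{perc} is on-site with finite-dimensional ancillas. Theorem \ref{perc}(ii) relies on the preprint \cite{DKKMO}, while Theorem \ref{main} does not. Neither theorem rules out a classification by categories under an additional assumption such as a finite Markov length \cite{SH}.
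\end{rem}

Section \ref{models} sets up decohered toric codes and defines $\omega_s$. The monotone is introduced in section \ref{monotone}. Section \ref{sectors} treats the Haag duality and the superselection sectors. The two theorems are proved in sections \ref{mainproof} and \ref{percproof}.

\section{Decohered toric codes}\label{models}

\subsection{The toric code}

Let $\bL_1$ be the square lattice with vertex set $\Z^2$, and $\bL_2$ its dual. We identify an oriented edge of $\bL_1$ with the edge of $\bL_2$ obtained from it by a quarter turn. Each edge carries $\mathbb C^N$, with clock and shift operators satisfying $ZX=\zeta XZ$, $\zeta=e^{2\pi i/N}$. It also carries some finite-dimensional \emph{registers}, which have clock and shift operators of their own. We regard all of these as located at the lower or left endpoint of the edge. A \emph{Weyl operator} is a phase times a finite product of clocks and shifts.

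Put $(X_1,Z_1)=(X,Z)$ and $(X_2,Z_2)=(Z,X^{-1})$. For an integer function $a$ on edges, let $X_j(a)=\prod_eX_{j,e}^{a_e}$, and define $Z_j(a)$ likewise. Then
\[
Z_j(\gamma)X_j(a)=\zeta^{\ip\gamma a}X_j(a)Z_j(\gamma).
\]
The \emph{stabilizers} are the operators $S_p=Z_j(\partial p)$, for the faces $p$ of $\bL_j$, $j=1,2$, and the clocks of the registers. They commute. A vertex $v$ of one lattice is a face of the other. For a finitely supported integer function $\phi$ on the vertices of $\bL_j$ we have
\begin{equation}\label{gauge}
X_j(d\phi)=\prod_vS_v^{\pm\phi(v)},
\end{equation}
with a sign depending only on $j$.

A Weyl operator commuting with all stabilizers is a phase times a product of them. Hence there is a unique state $\omega_{\rm tc}$ in which all stabilizers equal $1$, and it is pure. Its GNS space is $\ell^2(\Sigma)$, with a joint eigenbasis $|\sigma\rangle$ of the stabilizers. Here $\Sigma$ is the group of \emph{syndromes}: finitely supported families of eigenvalue exponents whose sum over the faces of each lattice is zero in $\Z_N$. Up to phases, a Weyl operator translates this basis by an element of $\Sigma$, called its syndrome. The syndrome of $X_j(a)$ is $da$. By connecting charges with strings, any $\sigma\in\Sigma$ supported in a connected set $\Gamma\subset\R^2$ is the syndrome of a Weyl operator in $\cA_{\Gamma^{+3}}$.

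\subsection{Noise and its purification}\label{purif}

Let $\xi\in\Xi$ consist of independent uniform variables in $[0,1)$, one for each vertex and each edge of each lattice. A \emph{noise model} specifies integers $a^1_e(\xi),a^2_e(\xi)$ and register values $t_e(\xi)$, which depend only on the coordinates of $\xi$ at $e$ and its endpoints in the two lattices. Let $g(\xi)$ be the formal product of $X_1(a^1)X_2(a^2)$ with the shifts of the registers by $t$. The decohered state is
\[
\omega(A)=\bE\,\omega_{\rm tc}\big(g(\xi)^*Ag(\xi)\big).
\]

Let $\cE$ be the ancilla system with one copy of $L^2[0,1)$ for each coordinate, in the state given by the constant function. The algebra $\fF=\cA\otimes\cE$ has an irreducible representation $\Pi$ on $\ell^2(\Sigma)\otimes L^2(\Xi)$, with vacuum $\Omega=|0\rangle\otimes1$. The vacuum state is the only state giving the value $1$ to all \emph{vacuum projections}. By these we mean the projections onto the eigenvalue $1$ of a stabilizer, or onto the vector of a single ancilla.

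The edge factors of $g$ are commuting local unitaries of $\fF$. So $\beta(x)=g^*xg$ is an automorphism of $\fF$, and $\beta^{\pm1}$ enlarge supports by a bounded distance. Put
\[
\pi=\Pi\beta|_{\cA},\qquad \pi_\cE=\Pi\beta|_{\cE}.
\]
Then $\omega=\ip\Omega{\pi(\cdot)\Omega}$, which exhibits $\omega$ as the output of a finite range channel. The ranges of $\pi$ and $\pi_\cE$ commute and together act irreducibly. Hence $\cM=\pi(\cA)''$ is a factor, and $\pi$ is quasi-equivalent to the GNS representation of $\omega$. We may therefore use $\pi$ in \eqref{HD} and \eqref{SS}. When $\omega$ is tensored with further ancillas, we count them as a part of $\cA$ which the noise does not touch.

\subsection{The states $\omega_s$}

Let $N\ge10$ be even, $M\in\mathbb N$, and $0<s\le s_0:=M^{-2}$. The values of $N,M$ are fixed in section \ref{mainproof}. Set
\[
\kappa(x)=\cos^2(\pi x/2)\quad(|x|<1),\qquad \kappa(x)=0\quad(|x|\ge1).
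\]
Then $\sum_{k\in\Z}\kappa(x+k)=1$, and $-(\log\kappa)''\ge\pi^2/2$ on $(-1,1)$.

We make the following construction independently on the two lattices, and omit the index $j$. Let $u_v=\xi_v$. Given $u$, use $\xi_e$ to draw successively an integer $a_e$, an integer $y_e$, and an independent bit $b_e$, with
\begin{gather*}
\bP(a_e=k\mid u)=\kappa\big(k-(du)_e\big),\qquad c:=a-du,\\
\bP(y_e=k\mid u,a)=\kappa(k-Mc_e),\qquad \bP(b_e=1)=s.
\end{gather*}
Each edge has one register for each lattice, with basis $\{\emptyset,-M,\dots,M\}$ and vacuum $\emptyset$. Its value is $t_e=y_e$ if $b_e=1$, and $t_e=\emptyset$ otherwise. This noise model defines $\omega_s$.

We have $|c_e|<1$, $|y_e/M-c_e|<1/M$ and $da=dc$. In particular $|da|<4$, so the syndrome modulo $N$ determines the integers $da$. The variables $(c_e,y_e)$ have a finite range of dependence. They are centered, by the symmetry $(u,a,y)\mapsto(1-u,-a,-y)$.

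Given $u$, the pairs $(a_e,t_e)$ are independent with probabilities $\mu(c_e,t_e)$, where
\[
\mu(c,\emptyset)=(1-s)\kappa(c),\qquad \mu(c,y)=s\,\kappa(c)\kappa(y-Mc).
\]
For a real function $h$ on edges, let $\bP^h$ be the law of $(u,a,t)$ in which these probabilities are replaced by $\mu(c_e+h_e,t_e)$. For a real function $f$ on vertices, let
\begin{equation}\label{tau}
\tau_f(u,a,t)=(u+f-\phi,\ a-d\phi,\ t),\qquad \phi=\lfloor u+f\rfloor .
\end{equation}
This map preserves $t$ and the sums of $a$ along cycles. It is a continuous symmetry of the noise that cannot be seen from $\cA$. The next Lemma allows us to use it as in proofs of the Mermin--Wagner theorem \cite{Pf}.

\begin{lem}\label{shift}
The map $\tau_f$ sends $\bP^h$ to $\bP^{h+df}$. On any set of edges, and conditionally on any value of $u$,
\[
\big\|\sqrt{d\bP^h}-\sqrt{d\bP}\big\|_2\le3\|h\|,\qquad\|\bP^h-\bP\|_1\le6\|h\|.
\]
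\end{lem}
\begin{proof}
The map $\tau_f$ preserves the product of Lebesgue and counting measures, and sends $c$ to $c-df$. This gives the first claim. The unit vector $(\kappa(k+x)^{1/2})_k$ moves with speed $\pi/2$ as $x$ varies. Hence $(\mu(k+x,t)^{1/2})_{k,t}$ has squared speed $(1+sM^2)\pi^2/4\le9$. Squared Hellinger distances are subadditive over products, which gives the first bound. The second follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{A real-valued monotone}\label{monotone}

In this section we define the quantity that separates our phases. Detecting a string by a loop around its endpoint is a familiar witness of topological order \cite{Ha,LLY}. Here we optimize over all such experiments, including imperfect ones.

A \emph{frame} $D$ is the open region between two strictly nested axis-parallel rectangles centered at the origin. The inner rectangle is its \emph{hole}. Put $D_\pm=\{x\in D:\pm x_1\ge0\}$.

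\begin{defn}
Fix a frame $D$ and $0<\eps<1$. An \emph{$(L,\delta)$-test} for a state $\omega$ consists of an ancilla system $(\cB,\psi)$, unitaries $W_\pm$ and a self-adjoint $U$ in $(\cA\otimes\cB)_{[-L/\delta,L/\delta]^2}$, subject to the following conditions, in which $\omega$ stands for $\omega\otimes\psi$.
\begin{description}
\item[(i)] $W_\pm$ is supported outside $L(D_\pm)^{+\delta}$, and $U$ is supported in $LD^{-\delta}$.
\item[(ii)] $\omega\big((W_+-W_-)^*(W_+-W_-)\big)^{1/2}\le\eps-\delta$.
\end{description}
The \emph{cost} of the test is $\omega(U^2)+\omega(W_+^*(1-U)^2W_+)$. We set
\[
J(\omega;D,\eps)=\lim_{\delta\downarrow0}\ \liminf_{L\to\infty}\ \inf\{\text{cost of an $(L,\delta)$-test for }\omega\},
\]
where $L$ runs over the positive reals.
\end{defn}

The limit exists because the conditions weaken as $\delta$ decreases. One should think of $W_\pm$ as two ways of bringing a particle into the hole, and of $U$ as a guess whether this has been done. Truncating the spectrum of $U$ does not increase the cost, so we may always assume $0\le U\le1$.

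\begin{prop}\label{mono}
If $\omega\succeq\omega'$, then $J(\omega;D,\eps)\le J(\omega';D,\eps)$.
\end{prop}
\begin{proof}
Take an $(L,\delta)$-test for $\omega'$ with $0\le U\le1$, and apply $\alpha_n\otimes\mathrm{id}$ to its operators, where $n=\lceil L/\delta\rceil$. Supports grow by $o(L)$ and expectation values change by $o(1)$, uniformly over the tests. For large $L$ we obtain an $(L,\delta/2)$-test for $\omega$ with the same cost up to $o(1)$.
\end{proof}

Next we determine what $W_+$ can do to a decohered toric code. Let $\lambda_j$ be the integer function on the edges of $\bL_j$ which counts crossings of a straight cut, from a face at the origin to a face beyond $LD$. We choose the sign so that $d\lambda_j=1$ at the former face. For $Q\in\Z_N^2$, let $\omega^Q$ be the vector state of
\[
\Omega_Q=\Pi\big(X_1(Q_1\lambda_1)X_2(Q_2\lambda_2)\big)\Omega .
\]
Let $\omega^W$ be the vector state of $\pi(W_+)\Omega$.

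\begin{lem}\label{mixture}
Consider any noise model, fix $\delta$, and let $L$ be large. For every $(L,\delta)$-test there is a probability vector $(p_Q)$ such that
\[
\Big|\omega^W(x)-\sum_Qp_Q\,\omega^Q(x)\Big|\le2\eps\|x\|,\qquad x\in\Pi(\fF_{LD^{-\delta/2}}).
\]
\end{lem}
\begin{proof}
Let $P_\pm$ be the image under $\Pi$ of the product of the vacuum projections located in $LD_\pm$. By (i), $P_\pm$ fixes $\pi(W_\pm)\Omega$. So $\eta=\pi(W_+)\Omega$ satisfies
\[
\|(1-P_+P_-)\eta\|=\|(1-P_-)\eta\|\le\eps .
\]
Thus $\omega^W$ is within $2\eps$ of the state $\omega'$ of the normalized vector $P_+P_-\eta$.

In $\omega'$, all registers and ancillas in $LD$ are in their vacuum. A Weyl operator in $LD^{-\delta/2}$ with nonzero syndrome has expectation zero. One with zero syndrome is a phase times a product of stabilizers. In this product, the exponents on the faces of each lattice are constant on the hole and vanish beyond the frame. Hence $\omega'$ is determined on $\fF_{LD^{-\delta/2}}$ by the joint distribution $(p_Q)$ of the two total charges in the hole. The same is true of $\sum_Q p_Q\omega^Q$, so these two states agree there.
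\end{proof}

\section{Absence of anyons}\label{sectors}

In this section we prove Theorem \ref{main}(ii), for all $N,M,s$ as above.

\subsection{Preparation}

We first show that, once the syndrome is known, the noise at infinity carries no further information. As in the theory of gradient Gibbs measures \cite{FS}, the reason is convexity. We use the Brascamp--Lieb inequality \cite{BL}: if $e^{-V}$ is a probability density on a convex open subset of a Euclidean space and $V''\ge k>0$, then $\Var F\le k^{-1}\bE|\nabla F|^2$ for Lipschitz $F$.

Fix a cone $\Lambda_1$, let $|x|$ be the Euclidean distance from its apex, and fix a large $n$. Let $G$ be the graph formed by the closed faces meeting $\{x\in\Lambda_1:|x|>n\}$. It has two components, one in each lattice. Define $G_m$ in the same way from $\{x\in\Lambda_1:n<|x|<m\}$. Let $\cY$ be the $\sigma$-algebra generated by the $t_e$, $e\in G$, and the sums of $a$ along the cycles of $G$. Define $\cY_m$ from $G_m$ likewise. Let $\cX_m$ be generated by the coordinates of $\xi$ on $G\cap\{|x|>m\}$.

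\begin{lem}\label{tail}
Up to null sets, $\bigcap_m(\cY\vee\cX_m)=\cY$.
\end{lem}
\begin{proof}
\emph{Step 1.} For large $m$ and any $\eta>0$, there is a linear map which extends each real function $f$ on the vertices of $G_m$ to a finitely supported function $\tilde f$ on those of $G$, with
\begin{equation}\label{ext}
\|d\tilde f\|\le C\|df\|+\eta\|f\| .
\end{equation}
Here $C$ does not depend on $m$ or $\eta$.

To see this, treat each lattice separately. Interpolate $f$ bilinearly on the faces and restrict it to $\{x\in\Lambda_1:m/2<|x|<m\}$. This is a dilate of a fixed Lipschitz domain. By Sobolev extension and the Poincar\'e inequality, the function extends linearly to one on $\R^2$ which is constant for $|x|>2m$ and has Dirichlet integral at most $C\|df\|^2$. The constant is uniform because the Dirichlet integral is dilation invariant.

At each vertex outside $G_m$, take the average of this extension over the disc of radius $3$. By the Poincar\'e inequality on discs, the squared difference along a new edge is at most $C$ times the energies of $f$ and its extension within a bounded distance. This also holds if an endpoint lies in $G_m$, because its disc then meets the domain in a set of area bounded below. Finally, bring the constant value down to zero with a cutoff \eqref{log}. This proves \eqref{ext}.

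\emph{Step 2.} Let $F$ be real, bounded, and measurable for every $\cY\vee\cX_m$. Given $(u,a,t)$ on $G$, the edge coordinates of $\xi$ are independent. By the zero-one law, $F$ is a function of $(u,a,t)$. Averaging over the edge coordinates, we can write it as a bounded Borel function of the generators of $\cY$ and of $(u,a,t)$ outside any given finite set. For fixed $m$ and $\eta$, we thus have a version of $F$ that is invariant under all the $\tau_{\tilde f}$.

Let $z$ denote $(u,a,t)$ on $G_m$, and put $F_m(z)=\int F\,d\bP(\cdot\mid z)$. The conditional law is defined for every $z$: the remaining $u_v$ are uniform, and the remaining edges are drawn with $\mu$. The change of variables $\tau_{\tilde f}$ gives
\[
F_m(\tau_fz)-F_m(z)=\int\big(F-F_m(z)\big)\,\big(d\bP^{-d\tilde f}(\cdot\mid z)-d\bP(\cdot\mid z)\big).
\]
By Lemma \ref{shift}, $F_m(\tau_fz)$ is Lipschitz in $f$. Write the difference of the densities as the product of the difference and the sum of their square roots, and apply the Cauchy--Schwarz inequality. It follows that the derivative in the direction $f$ satisfies
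\[
|\partial_fF_m(z)|\le6\|d\tilde f\|\Var(F\mid z)^{1/2}
\]
almost everywhere. Since $F_m$ does not depend on $\eta$ up to null sets, we may let $\eta\to0$ in \eqref{ext}:
\begin{equation}\label{grad}
|\partial_fF_m(z)|\le C\|df\|\Var(F\mid z)^{1/2}.
\end{equation}

\emph{Step 3.} Condition on $\cY_m$, and fix an integer function $a^0$ with the given cycle sums. Every compatible $z$ equals $\tau_f(0,a^0,t)$ for a real $f$, unique up to an integer constant on each component. By \eqref{grad}, $F_m$ depends only on $df$. On the Euclidean space of gradients, $df$ has density proportional to
\[
\prod_{e\in G_m}\mu\big(a^0_e-(df)_e,\,t_e\big).
\]
This is positive on a convex open set, where its negative logarithm has Hessian at least $\pi^2/2$. The Brascamp--Lieb inequality and \eqref{grad} give
\[
\|F_m-\bE(F_m\mid\cY_m)\|_2\le C\|F-F_m\|_2 .
\]
The right side tends to zero by martingale convergence. Hence $F$ is $\cY$-measurable.
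\end{proof}

\subsection{Haag duality}

We allow $\cA$ to contain additional noiseless registers, so that the following statements cover $\omega_s\otimes\psi$.

\begin{prop}\label{haag}
Let $\Lambda$ be a cone, and choose $R$, depending only on its opening angle, with $\Lambda^{+20}\subset\Lambda(-R)$. Then
\[
\pi_\cE(\cE)'\cap\pi(\cA_{\Lambda^c})'\subset\pi(\cA_{\Lambda(-3R)})''.
\]
In particular \eqref{HD} holds, because $\cM\subset\pi_\cE(\cE)'$.
\end{prop}
\begin{proof}
Let $\mathcal N$ be the left side. Its elements commute with $L^\infty(\Xi)$, so they are fields $x(\xi)$ of operators on $\ell^2(\Sigma)$. The compact group $\hat\Sigma$ acts on such fields by conjugation with diagonal unitaries. A dense subgroup acts by conjugation with $\pi(S)$, where $S$ runs over the products of stabilizers, and these conjugations preserve $\mathcal N$. Hence $\mathcal N$ is $\hat\Sigma$-invariant, and it is the $\sigma$-weakly closed span of its eigenoperators.

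The character of a nonzero eigenoperator is a syndrome that vanishes at all stabilizers in $\cA_{\Lambda^c}$. So it is the syndrome of a Weyl operator $g_0\in\cA_{\Lambda(-R)}$. After multiplying by $\pi(g_0)^*$, we are left with a diagonal operator
\[
x(\xi)|\sigma\rangle=F(\sigma,\xi)|\sigma\rangle
\]
which commutes with $\pi_\cE(\cE)$ and $\pi(\cA_{\Lambda(-R)^c})$.

Let $Y(\xi)=(da\bmod N,\ t)$ be the syndrome of the noise. The images of the stabilizers under $\pi$ are multiplication operators, which measure the components of $\sigma+Y(\xi)$. We have two invariances.
\begin{description}
\item[(a)] $F$ is unchanged when we add to $\sigma$ the syndrome of a Weyl operator in $\cA_{\Lambda(-R)^c}$.
\item[(b)] If $\xi'$ is obtained from $\xi$ by resampling a fixed finite set of coordinates, then $F(\sigma,\xi)=F(\sigma+Y(\xi)-Y(\xi'),\xi')$ almost surely.
\end{description}
For (b), note that $\pi_\cE$ maps the vacuum projection of these coordinates to the integral operator with kernel $g(\xi)^*g(\xi')$, and $x$ commutes with it.

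Put $\Lambda_1=\Lambda(-2R)$. Let $I$ index the faces meeting $\Lambda_1$ and the registers whose edges have their midpoints in $\Lambda_1$. Since $\Lambda_1^c$ is connected, (a) shows that $F$ depends on $\sigma$ only through $\sigma|_I$. By (a), (b) and the zero-one law, it depends only on the coordinates of $\xi$ on the faces in $I$.

Now resample the coordinates in $\{|x|\le m\}$. By (b), we have $F(\sigma,\xi)=F(\sigma',\xi')$ almost surely on the event that $\sigma+Y(\xi)$ and $\sigma'+Y(\xi')$ agree on $I$. Given the remaining coordinates, $(\sigma+Y)|_I$ takes countably many values. Therefore, for every $m$,
\begin{equation}\label{dep}
F\text{ is a function of }(\sigma+Y)|_I\text{ and of the coordinates in }\{|x|>m\}.
\end{equation}

Fix a finite set $\Sigma_0\subset\Sigma$. Choose $n$ so large that the $2$-neighborhood of $\{x\in\Lambda_1:|x|>n\}$ is simply connected and misses the supports of all $\sigma\in\Sigma_0$. On $\Sigma_0\times\Xi$, all but finitely many components of $(\sigma+Y)|_I$ are independent of $\sigma$ and $\cY$-measurable. The other components form a variable $k$ with finitely many values. By \eqref{dep}, for large $m$ we can write $F=\Phi_m(k,\xi)$, where each $\Phi_m(k,\cdot)$ is $\cY\vee\cX_m$-measurable and bounded by $\|x\|$. Pass to weak limits in $L^2(\Xi)$ along a subsequence. By Lemma \ref{tail}, we get $F=\Phi(k,\xi)$ with each $\Phi(k,\cdot)$ measurable for $\cY$.

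A cycle of $G$ encloses only faces in the above neighborhood. On those faces, $\sigma+Y$ determines the integers $da$. So on $\Sigma_0\times\Xi$, $F$ is a function of the components of $\sigma+Y$ in $\Lambda(-3R)$. This means that $x$ agrees on $\ell^2(\Sigma_0)\otimes L^2(\Xi)$ with an element of $\pi(\cA_{\Lambda(-3R)})''$ of norm at most $\|x\|$. These elements converge strongly to $x$ as $\Sigma_0$ increases to $\Sigma$.
\end{proof}

\subsection{Superselection sectors}

The anyons of the toric code disappear because the environment can measure their charge from arbitrarily far away.

\begin{lem}\label{detect}
Fix $j\in\{1,2\}$. There are contractions $E_n\in\cE$, with supports tending to infinity, such that the following holds. Let $\nu$ be a state on $\fF$ which is the vacuum on $\cE$. Suppose that $S_v=1$ in $\nu$ for all vertices $v$ of $\bL_j$ other than $v_0$, and that $S_{v_0}=\zeta^k$. Then $\nu(\beta(E_n))\to\zeta^{\pm k}$.
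\end{lem}
\begin{proof}
By \eqref{log}, choose a finitely supported $0\le f\le1$ on the vertices of $\bL_j$, with $f=1$ on $[-n,n]^2$ and $\|df\|\le1/n$. Let $\Gamma$ be the finite graph of the edges on which $f$ is neither identically $0$ nor identically $1$. The map $\tau_f$ changes only variables on $\Gamma$. Let $q$ be the density of $(u,a,t)$ on $\Gamma$.

We define a contraction $T$ on the $L^2$ space of the coordinates on $\Gamma$. For a function $\eta$ of $(u,a,t)$, put
\[
(T\eta)\sqrt q=(\eta\sqrt q)\circ\tau_f^{-1}\qquad\text{on }\{q>0\}.
\]
On the orthogonal complement of these functions, put $T=0$. Lemma \ref{shift} gives $\ip1{T1}\to1$. We also have $FT=T(F\circ\tau_f)$ for bounded functions $F$ of $(u,a,t)$. Therefore
\[
\beta(T)=T\,(g\circ\tau_f)^*g=T\chi\,X_j(d\phi),\qquad\phi=\lfloor u+f\rfloor,
\]
where $\chi$ is a phase depending on the coordinates near $\Gamma$. Put $E_n=T\bar\chi$, so that $\beta(E_n)=TX_j(d\phi)$. For large $n$ we have $\phi(v_0)=1$, and \eqref{gauge} gives $\nu(\beta(E_n))=\zeta^{\pm k}\ip1{T1}$.
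\end{proof}

\begin{prop}\label{noanyon}
The state $\omega_s$ has no anyons.
\end{prop}
\begin{proof}
Let $\rho$ satisfy \eqref{SS}. Its range commutes with that of $\pi_\cE$, so
\[
\hat\rho\big(\beta(A\otimes E)\big)=\rho(A)\pi_\cE(E)
\]
defines a locally normal representation of $\fF$. It equals $\Ad V_\Lambda\circ\Pi$ outside a fixed-width neighborhood of $\Lambda$.

Let $P_n$ be the infimum of the images under $\hat\rho$ of the vacuum projections outside $[-n,n]^2$. Choose two cones so far apart that each vacuum projection avoids the neighborhood of at least one of them. Then $P_n$ is a product of two commuting projections. Each is conjugate, by a fixed $V_\Lambda$, to the corresponding infimum in $\Pi$. Those infima tend strongly to $1$, and hence so does $P_n$.

So any nonzero $\hat\rho$-invariant closed subspace contains a nonzero vector fixed by some $P_n$. Apply to it local matrix units and spectral projections, and then strings which fuse the finitely many charges. We obtain a unit vector $\eta$ in the subspace which is fixed by all vacuum projections, except that it may have a definite nonzero charge at one face of each lattice.

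We claim that both charges vanish. Lemma \ref{detect}, applied to the vacuum, gives $\pi_\cE(E_n)\Omega\to\Omega$. Since the supports tend to infinity, $\pi_\cE(E_n)\to1$ strongly. But $\hat\rho\beta(E_n)=\pi_\cE(E_n)$. Applying the Lemma to the state of $\eta$, we get $\zeta^{\pm k}=1$ for each $j$, as claimed.

Thus $\eta$ generates a copy of $\Pi$, and $\hat\rho$ is a multiple of $\Pi$. There are at most countably many isometries $R_i$ with
\[
\sum_iR_iR_i^*=1,\qquad R_i\Pi(\cdot)=\hat\rho(\cdot)R_i .
\]
They intertwine $\pi$ with $\rho$, and they commute with $\pi_\cE(\cE)$ and $\pi(\cA_{\Lambda_0^c})$. By Proposition \ref{haag} they belong to $\cM$. So they are morphisms, and $\rho$ is a direct sum of copies of the unit.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainproof}

It remains to separate the phases. We use the thin frame
\[
D=\{1<\|x\|_\infty<1+w\},\qquad w=w_0N^{-2}.
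\]
In this section $C$, $w_0$ and $v$ are absolute constants, independent of $N,M,s$. The scale $L$ is always large compared with everything else. For $Q\in\Z_N^2$ put
\[
\gamma_Q=2-\cos(2\pi Q_1/N)-\cos(2\pi Q_2/N)\in[0,4].
\]
First we show that the noise hides most of the charge in the hole.

\begin{lem}\label{hidden}
If $w_0\in(0,1)$ is small enough, the restrictions of $\omega^Q\pi$ and $\omega^0\pi$ to $\cA_{LD^{-\delta}}$ are at norm distance at most $\sqrt{\gamma_Q}/20$.
\end{lem}
\begin{proof}
Represent $Q_j$ in $(-N/2,N/2]$. The state $\omega^Q\pi$ is obtained by replacing the noise $a^j$ with $a^j+Q_j\lambda_j$. Let $2\pi\vartheta_j$ be the polar angle, with its jump on the cut defining $\lambda_j$. Then $h_j=\lambda_j+d\vartheta_j$ is $O(1/L)$ on $LD$, so its restriction to $LD$ has norm at most $C\sqrt w$.

Apply $\tau_f$ to $(u,a^j+Q_j\lambda_j,t)$, where $f=-Q_j\vartheta_j$ on $LD$ and $f=0$ elsewhere. By \eqref{gauge}, this does not change the state. The resulting law on the edges inside $LD$ is $\bP^{-Q_jh_j}$. By Lemma \ref{shift}, the distance in question is at most $C\sqrt w\,(|Q_1|+|Q_2|)\le C\sqrt{w_0\gamma_Q}$.
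\end{proof}

We fix this $w_0$. To see some of the charge, we use smeared loops. Write $S_p=\zeta^{\hat q_p}$, where $\hat q_p$ has integer spectrum in $(-N/2,N/2]$. On the faces of $\bL_j$, let $\chi_j(p)$ be $1$ for $\|p\|_\infty\le L(1+w/3)$, $0$ for $\|p\|_\infty\ge L(1+2w/3)$, and affine in $\|p\|_\infty$ in between. Set
\[
B_j=\exp\Big(\frac{2\pi i}N\sum_p\chi_j(p)\hat q_p\Big),\qquad
\theta_j=\frac{2\pi}N\partial\chi_j,\qquad\Theta_j=\ip{\theta_j}{c^j}.
\]
The factors with $\chi_j(p)=1$ multiply to a single loop operator. So $B_j$ is supported in $LD^{-w/4}$. Since $da=dc$ and $|da|<N/2$,
\begin{equation}\label{eigen}
\pi(B_j)\Omega_Q=\zeta^{Q_j}e^{i\Theta_j}\Omega_Q .
\end{equation}

We have $\|\theta_j\|^2\le C/(N^2w)\le C$, and $\max_e|\theta_{j,e}|\to0$ as $L\to\infty$. Finite dependence gives $\bE\Theta_j^2\le C$. The central limit theorem for bounded, finitely dependent variables \cite{BR} gives $\bE e^{i\Theta_j}-e^{-\bE\Theta_j^2/2}\to0$. Hence there is an absolute $v\in(0,1]$ with
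\begin{equation}\label{vis}
\RRe\omega_s(B_1)\ge v\qquad\text{for all large }L .
\end{equation}
We set $\eps=v^4/200$ and abbreviate $J(\omega)=J(\omega;D,\eps)$.

\begin{lem}\label{upper}
Let $N$ be large enough. For all small $\delta$ and large $L$, $\omega_s$ has an $(L,\delta)$-test of cost at most $(1-v^2)/2$.
\end{lem}
\begin{proof}
Let $f$ be a cutoff \eqref{log} on the faces of $\bL_2$, centered at $(0,L)$. We take it equal to $1$ on the square $K$ of half-side $3wL$, and to $0$ outside the square of half-side $L/2$. Put $V=\exp(i\pi\sum_pf(p)\hat q_p)$. Then
\[
\|(\pi(V)-1)\Omega\|\le\pi\big\|\ip{\partial f}{c^2}\big\|_2\le C(\log N)^{-1/2}.
\]
We fix an even $N$ for which this is less than $\eps/2$.

The unitary $V$ is a product of commuting local factors. They are $X_e^{N/2}$ along the loop $\partial K$, and $e^{i\pi f(p)\hat q_p}$ for $p\notin K$. Let $W_+$ be the product of those centered in $\{x_1<0\}$, and let $W_-^*$ be the product of the others. For small $\delta$ the support conditions hold. Since $W_-^*W_+=V$, condition (ii) holds as well.

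The left half of $\partial K$ runs from the hole to the outside of the frame. So $W_+^*B_1W_+=-B_1$. For $U=(1-v\RRe B_1)/2$, the cost is therefore $2\omega_s(U^2)$. By \eqref{vis}, this is at most $(1-2v^2+v^2)/2$.
\end{proof}

We cannot compute $J(\omega_s)$. Instead we show that a few additional register values improve \emph{every} good test by a fixed amount. They do so by providing an almost unbiased estimate of the phase $\Theta_j$ that hides the charge in \eqref{eigen}.

\begin{prop}\label{strict}
If $M$ is large enough, then $J(\omega_s)<J(\omega_{s'})$ whenever $0<s'<s\le M^{-2}$.
\end{prop}
\begin{proof}
\emph{Step 1: side information.} Starting from $\omega_s$, erase each register value with probability $1-s'/s$. Record both the old and the new value in an extra register. This is an on-site channel. Its output $\tilde\omega$ restricts to $\omega_{s'}$ on the original system. By Proposition \ref{mono}, it is enough to prove $J(\tilde\omega)<J(\omega_{s'})$.

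Below, $\xi$ and $\pi$ refer to $\omega_{s'}$. Thus $\xi$ determines $c$, $y$ and the new bits $b'$. Given $\xi$, the old bits $b_e\ge b'_e$ are independent. When $b_e'=0$, we have $b_e=1$ with probability $r=(s-s')/(1-s')$. The variables
\[
z_e=\frac{y_e}M\Big(b'_e+\frac{b_e-b'_e}r\Big)
\]
can be read from the extra registers. They satisfy $|z_e|\le1/r$ and $\bE(z_e\mid\xi)=\bar c_e:=y_e/M$. On each lattice define
\[
F_j=\exp\Big(-\frac12\sum_e\theta_{j,e}^2\,\bE\bar c_e^2\Big)\prod_e(1-i\theta_{j,e}z_e).
\]
Then $|F_j|\le e^{C/r^2}$, and
\[
\bE(F_j\mid\xi)=\exp\Big(-i\ip{\theta_j}{\bar c}+\frac12\sum_e\theta_{j,e}^2(\bar c_e^2-\bE\bar c_e^2)+o(1)\Big).
\]
The second sum is bounded and tends to zero in $L^2$. The variables $\bar c_e-c_e$ are centered, finitely dependent and bounded by $1/M$. Hence
\begin{equation}\label{est}
\big\|\bE(F_j\mid\xi)-e^{-i\Theta_j}\big\|_2\le C/M+o(1).
\end{equation}

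\emph{Step 2: a good test creates charge.} Let $\delta<w/4$. Take any $(L,\delta)$-test for $\omega_{s'}$ with $0\le U\le1$ and cost at most $\frac12-\frac{v^2}4$. Let $(p_Q)$ be as in Lemma \ref{mixture}, and put $\bar\gamma=\sum_Qp_Q\gamma_Q$. We have $U^2+(1-U)^2\ge\frac12$. By Lemmas \ref{mixture} and \ref{hidden}, the cost is therefore at least $\frac12-\sqrt{\bar\gamma}/20-2\eps$. It follows that $\bar\gamma\ge v^4$.

Moreover, $\omega_{s'}(U)\le\omega_{s'}(U^2)^{1/2}\le2^{-1/2}$. By Lemma \ref{hidden},
\[
\omega^Q(\pi(1-U))\ge1-2^{-1/2}-\tfrac1{10}>\tfrac16\qquad\text{for every }Q .
\]
Consider the operator
\[
H=2-\sum_j\RRe\big(e^{-i\Theta_j}\pi(B_j)\big)\in\Pi(\fF_{LD^{-\delta/2}}).
\]
It has norm at most $4$, and $H\Omega_Q=\gamma_Q\Omega_Q$ by \eqref{eigen}. Using Lemma \ref{mixture} again, we obtain
\begin{equation}\label{gain}
\omega^0(\pi(U)H)=0,\qquad\RRe\omega^W(\pi(1-U)H)\ge v^4/6-8\eps .
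\end{equation}

\emph{Step 3: the improvement.} The operator $H$ involves the environment, so a test cannot use it. We use instead
\[
\tilde H=2-\sum_j\RRe(F_jB_j),
\]
an observable for $\tilde\omega$ supported in $LD^{-\delta}$. Its norm is at most $K:=2+2e^{C/r^2}$.

The operators $W_+$, $U$ and $B_j$ do not act on the extra registers. So in an expectation value that is linear in $\tilde H$, we may replace $F_j$ by $\bE(F_j\mid\xi)$. By \eqref{est} and \eqref{gain},
\[
\RRe\tilde\omega\big(W_+^*(1-U)\tilde HW_+\big)-\RRe\tilde\omega(U\tilde H)\ge\frac{v^4}6-8\eps-\frac CM-o(1).
\]
We fix $M$ so large that $C/M\le v^4/25$. The right side is then at least $\Delta:=v^4/12$ for large $L$.

Replace $U$ by $U+x\tilde H$, with $x>0$. The cost changes by at most $-2x\Delta+2x^2K^2$. For $x=\Delta/(2K^2)$, it decreases by at least $\Delta^2/(2K^2)$. This number does not depend on $L$, $\delta$ or the test. By Lemma \ref{upper}, the tests considered in Step 2 suffice to compute $J(\omega_{s'})$. Hence
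\[
J(\tilde\omega)\le J(\omega_{s'})-\Delta^2/(2K^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N$ and $M$ as above. Part (i) was shown in section \ref{purif}. Part (ii) is Propositions \ref{haag} and \ref{noanyon}. If $s\ge s'$, erasing register values maps $\omega_s$ to $\omega_{s'}$. If $s<s'$, Propositions \ref{mono} and \ref{strict} exclude $\omega_s\succeq\omega_{s'}$. Finally, any state can be converted to a product state. If $\omega_s$ were trivial, we would thus have $\omega_{s/2}\succeq\omega_s$, which is false.
\end{proof}

\section{Proof of Theorem \ref{perc}}\label{percproof}

The state $\varphi_p$ comes from a noise model with $N=2$ and $a^1=0$, in which $a^2$ is uniformly random on the open edges and zero elsewhere. That located errors in the toric code lead to percolation is well known \cite{SBD}. We show that the phase remembers the anisotropy of this percolation.

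\subsection{Preparation}

A \emph{circuit} in a frame will always surround the hole. A \emph{dual circuit} is a circuit of $\bL_2$ crossing no open edge. Let $\mathsf P_p(D)$ be the probability that $D$ contains a dual circuit, and put
\[
O_p(D)=\lim_{\delta\downarrow0}\limsup_{L\to\infty}\mathsf P_p(LD^{-\delta}).
\]
This is invariant under dilations of $D$. The model is self-dual, so open circuits have the same probabilities as dual ones, up to a shift by half a lattice spacing.

For $p=1/2$ we use the Russo--Seymour--Welsh theorem \cite{Gr}: rectangles of a given aspect ratio are crossed with probability bounded below, uniformly in their size. Thus $\liminf_L\mathsf P_{1/2}(LD)>0$ for every frame.

We also need the rotation invariance and universality theorems of \cite{DKKMO}, at cluster weight $1$. Define $\alpha\in(0,\pi)$ and $T_p$ by
\[
\frac p{1-p}=\frac{\sin(\alpha/3)}{\sin((\pi-\alpha)/3)},\qquad T_p=\sqrt2\,\diag\big(\cos\tfrac\alpha2,\ \sin\tfrac\alpha2\big).
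\]
Together, those theorems state the following. There are $\eta_L\to0$ and a coupling of the model with parameter $p$ on $L^{-1}T_p\Z^2$ to the model with parameter $1/2$ on $L^{-1}\Z^2$. With probability at least $1-\eta_L$, every cluster boundary loop of either configuration contained in the ball of radius $1/\eta_L$ is within uniform distance $\eta_L$, up to reparametrization, of a loop of the other.

\begin{lem}\label{univ}
For every frame $D$, we have $O_p(D)=O_{1/2}(T_pD)$ and $\liminf_L\mathsf P_p(LD)>0$.
\end{lem}
\begin{proof}
The following statements hold up to moving the boundary of a frame by a bounded number of lattice spacings. A frame contains both an open and a dual circuit exactly when it contains a loop around the hole. It contains neither exactly when a loop crosses it. By self-duality and inclusion-exclusion,
\[
2\mathsf P_p=1+\bP(\text{a loop in the frame surrounds the hole})-\bP(\text{a loop crosses the frame}).
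\]
Under the coupling, the first event for one configuration implies the same event for the other in a slightly larger frame. The second event implies the same event in a slightly smaller frame.

Here we need the loops that meet the frame to stay in the ball of radius $1/\eta_L$. By the Russo--Seymour--Welsh theorem, with probability tending to $1$ the isotropic configuration has a loop that surrounds the frame and lies well inside this ball. The other configuration then has one too, and distinct loops do not cross. We conclude that
\begin{align*}
\mathsf P_p(LD^{-\delta})&\le\mathsf P_{1/2}(LT_pD)+o(1),\\
\mathsf P_{1/2}\big(LT_p(D^{-\delta})\big)&\le\mathsf P_p(LD)+o(1)
\end{align*}
for all frames and all small $\delta$. Both claims follow.
\end{proof}

\subsection{Separation of the phases}

\begin{lem}\label{formula}
$\lim_{\eps\downarrow0}J(\varphi_p;D,\eps)=\frac12\big(1-O_p(D)\big)$.
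\end{lem}
\begin{proof}
For the upper bound, take a $Z$-loop around the upper segment of $L(D_+\cap D_-)$. Let $W_+$ and $W_-$ be its left and right halves. The loop commutes with the noise, so $\pi(W_+)\Omega=\pi(W_-)\Omega$. The registers reveal the open edges. If they show a dual circuit in $LD^{-2\delta}$, select one, say $\gamma$, and let $U=(1-Z_2(\gamma))/2$. Otherwise let $U=1/2$. This test has cost $\frac12(1-\mathsf P_p(LD^{-2\delta}))$.

For the lower bound, fix a small $\delta_0$. Take an $(L,\delta)$-test with $\delta<\delta_0$ and $0\le U\le1$, and let $(p_Q)$ be as in Lemma \ref{mixture}. Define a contraction $E\in\cE$ as follows. If there is an open circuit in $LD^{-\delta_0}$, it selects one and flips $a^2$ along it. Otherwise it is zero. Then $\beta(E)$ is $E$ times the $Z$-loop on the selected circuit. Hence
\[
\omega^Q(\pi_\cE(E))=(-1)^{Q_1}q,
\]
where $q$ is the probability of such a circuit. By Lemma \ref{univ}, $q\ge q_0(D,p)>0$ for large $L$. Since $\pi_\cE(E)$ commutes with $\pi(W_+)$, we have $\omega^W(\pi_\cE(E))=q$. Lemma \ref{mixture} now gives $\sum_{Q_1=1}p_Q\le\eps/q_0$.

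If $LD^{-\delta/2}$ contains no dual circuit, an open path $\ell$ crosses it. Adding $\ell$ to $a^2$ preserves the conditional law of the noise, given the open edges. Near $LD^{-\delta}$, the string $\ell+\lambda_2$ agrees with a cycle of $\bL_1$, which does not change the state. So the restrictions of $\omega^{(0,0)}\pi$ and $\omega^{(0,1)}\pi$ to $LD^{-\delta}$ dominate a common positive functional of mass $1-\mathsf P_p(LD^{-\delta/2})$. As $U^2+(1-U)^2\ge\frac12$, the cost is at least
\[
\tfrac12\big(1-\mathsf P_p(LD^{-\delta/2})\big)-\eps/q_0-2\eps .
\]
Now take the limits in $L$, $\delta$ and $\eps$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perc}(ii)]
Suppose that $\varphi_p\succeq\varphi_{p'}$ and $p\ne p'$. The matrix $T=T_{p'}T_p^{-1}$ is positive and diagonal, and it is not a scalar. By Proposition \ref{mono} and Lemmas \ref{univ} and \ref{formula}, $O_{1/2}(D)\ge O_{1/2}(TD)$ for every frame. Iterating, we get
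\begin{equation}\label{iter}
O_{1/2}(T^{-n}D)\ge O_{1/2}(T^nD).
\end{equation}
After exchanging the axes if necessary, $T^n$ is a multiple of $\diag(1,k)$ and $T^{-n}$ is a multiple of $\diag(k,1)$, where $k\to\infty$ with $n$. Let $D$ be the frame between the rectangles
\[
[-1,1]\times[-k^{-1},k^{-1}]\quad\text{and}\quad[-k,k]\times[-1,1].
\]
Up to dilation, $T^nD$ is the frame between $[-1,1]^2$ and $[-k,k]^2$. It contains of order $\log k$ disjoint nested frames of a fixed shape, so the right side of \eqref{iter} tends to $1$. The frame $T^{-n}D$ is crossed by of order $k$ disjoint squares. An open crossing of any one of them, in the vertical direction, excludes a dual circuit. So the left side tends to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perc}(i)]
An on-site dilation purifies $\varphi_p$ to a ground state of a commuting projector Hamiltonian. The connected $E^{(1)}$ correlations vanish beyond a fixed distance, as they do for the toric code. It remains to treat $E^{(2)}$.

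Let $x=x_1x_2$ be supported on a union $K$ of two boxes of fixed size at distance $\ell$. The same formulas will apply to a single box. Expand both copies of $\varrho$ in $\Tr(x\varrho x^*\varrho)$ over their sets of open edges outside $K$. The registers force the two sets to be equal. With $p_e$ the probability that $e$ is open, we get
\[
\Tr(x\varrho x^*\varrho)=\prod_{e\notin K}(1-p_e)^2\sum_{\Gamma\subset K^c}m(\Gamma)\,\Psi_x(\Gamma),\qquad
m(\Gamma)=\prod_{e\in\Gamma}\frac{p_e^2}{M(1-p_e)^2}.
\]
Here $\Psi_x(\Gamma)=\Tr(x\varrho_\Gamma x^*\varrho_\Gamma)\in[0,\|x\|^2]$, where $\varrho_\Gamma$ is the toric code state dephased on $\Gamma$ and subjected to the full channel on $K$. Note that $m(\Gamma)\le(9/M)^{|\Gamma|}$.

Call two edges adjacent if their distance is at most $3$. In our ground state, $X_1(a)Z_1(\gamma)$ has expectation $1$ if $a$ is a coboundary and $\gamma$ is a cycle, and $0$ otherwise. For $a$ supported in $K$ and $\gamma$ in $\Gamma\cup K$, this factorizes over the components of $\Gamma\cup K$. Now $\Psi_x(\Gamma)$ is an average, over independent edge variables, of squared moduli of ground state expectations of this kind. So it factorizes over the components too.

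The sum is therefore the partition function of a polymer gas, with activities at most $(9/M)^{|\Gamma|}$ away from $K$. For large $M$ its cluster expansion converges \cite{KP}. That is, the logarithm of the partition function in any subvolume is a sum over clusters, and the clusters of size at least $k$ through a given edge contribute at most $e^{-k}$ in absolute value. Consequently
\[
E^{(2)}(x)=\prod_{e\in K}(1-p_e)^{-2}\sum_\Gamma m(\Gamma)\,\Psi_x(\Gamma)\,e^{-\Phi(\Gamma\cup K)} .
\]
The sum is over the $\Gamma\subset K^c$ all of whose components are adjacent to $K$. The term $\Phi(\Gamma\cup K)$ is the sum over the clusters that meet or are adjacent to $\Gamma\cup K$, and its modulus is at most $C|\Gamma\cup K|$.

For large $M$, the terms with $|\Gamma|>\ell/20$ have a sum that is exponentially small in $\ell$. In each remaining term, $\Gamma\cup K$ splits into two parts at distance at least $\ell/2$. The weight $m\Psi_x$ factorizes over these parts, and $\Phi$ is additive up to an exponentially small error. Hence $E^{(2)}(x_1x_2)-E^{(2)}(x_1)E^{(2)}(x_2)$ decays exponentially in $\ell$, uniformly in the size of the torus.
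\end{proof}

\appendix
\section{Notation}\label{notation}

For $\Gamma\subset\R^2$, $\cA_\Gamma$ is the subalgebra generated by the sites in $\Gamma$. The set $\Gamma^{+r}$ consists of the points within $\ell^\infty$-distance $r$ of $\Gamma$, and $\Gamma^{-r}$ is the complement of $(\Gamma^c)^{+r}$. In $LD^{-\delta}$, the dilation by $L$ is applied last. The position of a face is that of its center. We put $\Ad V(x)=VxV^*$ and $\RRe x=(x+x^*)/2$.

On a lattice, $d$ is the coboundary map, from vertex functions to edge functions and from edge functions to face functions, and $\partial$ is its adjoint. For such functions, $\ip\cdot\cdot$ and $\|\cdot\|$ are the $\ell^2$ pairing and norm. For $1\le r\le r'/2$, the \emph{logarithmic cutoff} is
\begin{equation}\label{log}
f(x)=\min\Big\{1,\ \frac{\log_+(r'/\|x\|_\infty)}{\log(r'/r)}\Big\}.
\end{equation}
Its restriction to either lattice satisfies $\|df\|^2\le C/\log(r'/r)$.

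\end{document}
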